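\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem*{mainthm}{Theorem (Proportionality Principle)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newenvironment{overview}{\begin{quote}\small}{\end{quote}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\vol}{vol}

\title{The Proportionality Principle of Simplicial Volume\\
       via Bernstein Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Some topological invariants of a Riemannian manifold are determined by
its volume and its universal covering. The Euler characteristic is one
of them, by the Gau\ss--Bonnet formula. Another is Gromov's
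\emph{simplicial volume}~$\|M\|$, the infimum of the $\ell^1$-norms of
the real fundamental cycles of~$M$.

\begin{mainthm}
If the universal Riemannian coverings of two oriented closed connected
Riemannian manifolds $M$ and~$N$ are isometric, then
\[ \frac{\|M\|}{\vol(M)}=\frac{\|N\|}{\vol(N)}. \]
\end{mainthm}

The theorem is due to Gromov \cite[Section~2.3]{gromov} and Thurston
\cite[Chapter~6]{thurston}, who both outlined proofs. Gromov's
cohomological argument was worked out by Bucher-Karlsson \cite{bucher}
and Frigerio \cite{frigerio}. Thurston's argument \emph{smears} a
fundamental cycle of~$M$ over~$N$, by averaging over the isometries of
the common covering. The result is a measure on the space of
simplices, and the difficulty is to get back to a finite cycle without
increasing the norm. The first complete proof, by Strohm (L\"oh)
\cite{strohm,loeh}, overcomes this by showing that measure homology is
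isometrically isomorphic to singular homology. That step uses bounded
cohomology.

One can instead discretise the simplices before averaging. This was
done with geodesic simplices for hyperbolic manifolds
\cite[Chapter~C]{bp}, and by L\"oh and Sauer \cite{ls} in non-positive
curvature. The work closest to the present text is that of
Strza{\l}kowski \cite{strz} and Franceschini \cite{fran}, who prove the
theorem above in this way, without bounded cohomology.
Strza{\l}kowski straightens the pieces of an iterated barycentric
subdivision, using comparison geometry, and introduces piecewise~$C^1$
versions of singular and measure homology. Franceschini constructs a
pseudostraightening by induction on the dimension, together with Borel
families of homotopies with controlled Lipschitz constants. Both also
treat the Lipschitz simplicial volume of non-compact manifolds, which
is not considered here.

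The purpose of this text is to replace these constructions by one
formula. We embed $N$ in a Euclidean space and replace each simplex by
its \emph{Bernstein polynomial with rounded coefficients}. This
operation commutes with faces and has only finitely many values, so
the smeared cycle is finite from the start. It also approximates
in~$C^1$, so dominated convergence determines the limit of the
resulting homology classes. No homotopy to Thurston's measure cycle is
needed. The proof uses no bounded cohomology, measure homology,
subdivision or curvature estimate, and no topology on a space of
simplices.

Averaging with Haar measure, and recognising the result by integrating
the volume form, are Thurston's ideas. The discrete form of smearing
follows \cite{bp,ls,strz,fran}. Bernstein polynomials, their
probabilistic treatment and the convergence of their derivatives are
classical \cite{lorentz}. Rounding their coefficients goes back to
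Kantorovich; see \cite{draganov} for derivatives of such rounded
polynomials. The contribution here is to use them as the
discretisation, for which I know no earlier source.

Section~\ref{sec:sv} recalls the simplicial volume and two textbook
facts. Section~\ref{sec:bern} introduces the polynomials, and
Section~\ref{sec:pp} proves the theorem. As an application, the same
formula gives a short proof of the isometry between smooth measure
homology and singular homology established in \cite{strohm}.

Manifolds are smooth, second countable, without boundary and of
positive dimension. Chains have real coefficients. The standard
simplex $\Delta^k\subset\R^{k+1}$ has vertices $e_0,\dots,e_k$, face
inclusions $\delta_j$ and the Euclidean metric. The target space~$\R^d$
carries the maximum norm. A simplex is \emph{smooth} if it extends
smoothly to a neighbourhood of~$\Delta^k$, and $D_v$ denotes the
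derivative in direction~$v$.

\section{Simplicial Volume}\label{sec:sv}

\begin{overview}
This section fixes the definition and states what we need from
differential topology.
\end{overview}

\begin{defi}
For a singular chain $c=\sum_\sigma a_\sigma\sigma\in C_k(X)$ put
$|c|_1=\sum_\sigma|a_\sigma|$. Taking the infimum over representing
cycles gives a seminorm on~$H_k(X)$. For an oriented closed connected
manifold~$M$, the \emph{simplicial volume}~$\|M\|$ is the seminorm of
the fundamental class~$[M]$. It does not depend on the orientation.
\end{defi}

\begin{fact}[{\cite[Chapter~6]{lee}}]\label{fact:tube}
Every manifold~$X$ can be embedded in some~$\R^d$, and there is then a
smooth retraction $\rho\colon W\to X$ of an open
neighbourhood~$W\subset\R^d$.
\end{fact}

\begin{fact}[{\cite[Chapter~18]{lee}}]\label{fact:derham}
The inclusion of smooth chains into singular chains of a manifold
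induces an isomorphism in homology. If $X$ is an oriented closed
connected Riemannian $n$-manifold with volume form~$\vol_X$, then every
smooth $n$-cycle~$z$ satisfies
\[ [z]=\frac{\int_z\vol_X}{\vol(X)}\cdot[X]. \]
\end{fact}

\section{Rounded Bernstein Polynomials}\label{sec:bern}

\begin{overview}
We approximate simplices in~$\R^d$ by polynomial ones, in a way that
respects faces and leaves only finitely many possibilities in each
bounded region.
\end{overview}

\subsection{Definition and first properties}

For an integer $m\geq1$, let $q_m\colon\R^d\to\R^d$ round every
coordinate down to a multiple of~$1/m^2$.

\begin{defi}
For a singular simplex $\tau\colon\Delta^k\to\R^d$, define the
polynomial simplex $B_m\tau\colon\Delta^k\to\R^d$ by
\begin{equation}\label{eq:B}
 B_m\tau(t)=\sum_{i_1,\dots,i_m=0}^{k}t_{i_1}\cdots t_{i_m}\;
   q_m\tau\Bigl(\frac{e_{i_1}+\dots+e_{i_m}}{m}\Bigr).
\end{equation}
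\end{defi}

\begin{lem}[Faces and Finiteness]\label{lem:finite}\leavevmode
\begin{enumerate}
\item We have $B_m(\tau\circ\delta_j)=(B_m\tau)\circ\delta_j$ for
  all~$j$.
\item Let $(\tau_x)$ be a family of $k$-simplices in a bounded subset
  of~$\R^d$, indexed by a measurable space, such that
  $x\mapsto\tau_x(t)$ is measurable for each~$t$. Then
  $x\mapsto B_m\tau_x$ takes finitely many values, each on a
  measurable set.
\end{enumerate}
\end{lem}

\begin{proof}
On the face $t_j=0$, the terms of~\eqref{eq:B} in which some index
equals~$j$ vanish. The remaining terms form $B_m(\tau\circ\delta_j)$.
This proves~(1). For~(2), note that $B_m\tau$ is determined by the
values of~$q_m\tau$ on the finite set $\Delta^k\cap\frac1m\Z^{k+1}$,
and that the Borel map~$q_m$ takes finitely many values on a bounded
set.
\end{proof}

\subsection{Approximation}

\begin{lem}[Approximation]\label{lem:approx}
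Let $\tau\colon\Delta^k\to\R^d$ be a singular simplex.
\begin{enumerate}
\item $B_m\tau\to\tau$ uniformly as $m\to\infty$. If $\tau$ is
  $L$-Lipschitz, then
  \[ \|B_m\tau-\tau\|_\infty\leq L/\sqrt m+1/m^2. \]
\item If $\tau$ is smooth and $v=e_i-e_j$, then
  $D_vB_m\tau\to D_v\tau$ uniformly, and
  \[ \|D_vB_m\tau\|_\infty\leq\|D_v\tau\|_\infty+1/m. \]
\end{enumerate}
\end{lem}

\begin{proof}
Fix $t\in\Delta^k$. Let $Y_1,\dots,Y_m$ be independent random vertices,
each equal to~$e_l$ with probability~$t_l$, and let $Y$ be their
average. Then $B_m\tau(t)=\E\,q_m\tau(Y)$. Moreover
$\E|Y-t|^2=\frac1m\sum_l t_l(1-t_l)\leq\frac1m$, so
$\E|Y-t|\leq1/\sqrt m$. This gives the inequality in~(1).

Let $f\colon\Delta^k\to\R^d$ be continuous and $\varepsilon>0$. By
uniform continuity there is a constant~$C$ such that
$|f(x)-f(y)|\leq\varepsilon+C|x-y|$ for all $x,y$. Hence every random
point $Y'\in\Delta^k$ with $|Y'-Y|\leq2/m$ satisfies
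\begin{equation}\label{eq:lln}
 |\E f(Y')-f(t)|\leq\varepsilon+C\,(1/\sqrt m+2/m).
\end{equation}
Taking $f=\tau$ and $Y'=Y$ completes the proof of~(1).

For~(2), put $Z=(Y_1+\dots+Y_{m-1})/m$. The coefficients
in~\eqref{eq:B} are symmetric in the indices, so the product rule gives
\[ D_vB_m\tau(t)
   =m\,\E\bigl[q_m\tau(Z+e_i/m)-q_m\tau(Z+e_j/m)\bigr]. \]
All rounding errors lie in $[0,1/m^2)$, so omitting~$q_m$ changes the
right-hand side by at most~$1/m$. Without~$q_m$ it equals
\[ \int_0^1\E\,(D_v\tau)\Bigl(Z+\frac{e_j+sv}{m}\Bigr)\,ds. \]
This gives the inequality in~(2). The argument of~$D_v\tau$ lies
in~$\Delta^k$ and within~$2/m$ of~$Y$, so \eqref{eq:lln} with
$f=D_v\tau$ gives the convergence.
\end{proof}

A first consequence is the well-known fact that smooth cycles suffice
to compute the seminorm.

\begin{lem}[Smoothing]\label{lem:smooth}
Every singular cycle~$c$ in a manifold~$X$ is homologous to a smooth
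cycle of norm at most~$|c|_1$.
\end{lem}

\begin{proof}
Choose $X\subset W\subset\R^d$ and $\rho$ as in Fact~\ref{fact:tube}.
For large~$m$, Lemma~\ref{lem:approx}(1) shows that
\begin{equation}\label{eq:h}
 h_\tau(t,s)=\rho\bigl((1-s)\,\tau(t)+s\,B_m\tau(t)\bigr),
 \qquad s\in[0,1],
\end{equation}
is defined for all simplices~$\tau$ of~$c$ and their faces. These
homotopies are compatible with faces, by Lemma~\ref{lem:finite}(1).
Put $A\tau=\rho\circ B_m\tau$ and
$P\tau=\sum_i(-1)^i\,h_\tau\circ\pi_i$, where the $\pi_i$ are the
affine simplices in the usual decomposition of the prism
$\Delta^k\times[0,1]$. The prism identity reads
\begin{equation}\label{eq:prism}
 \partial P\tau+P\partial\tau=A\tau-\tau.
\end{equation}
So $Ac$ is the required cycle.
\end{proof}

\section{The Proportionality Principle}\label{sec:pp}

\begin{overview}
We move a fundamental cycle of~$M$ to~$N$ by a random isometry of the
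universal covering, apply~$B_m$, and take the mean. This produces a
finite cycle whose norm is no larger and whose volume tends
to~$\vol(M)$.
\end{overview}

Let $M$ and $N$ be as in the theorem, of dimension~$n$. Identify their
universal coverings with one complete Riemannian manifold~$U$, with
projections $p_M$ and~$p_N$. Choose the orientations so that both
projections preserve them. Let $G$ be the group of
orientation-preserving isometries of~$U$. It contains the deck
groups~$\Gamma$ of~$p_M$ and~$\Lambda$ of~$p_N$, which are countable.
Fix $N\subset W\subset\R^d$ and $\rho\colon W\to N$ as in
Fact~\ref{fact:tube}.

\subsection{Haar measure}

With the compact-open topology, $G$ is a second countable locally
compact group, and the orbit maps $g\mapsto g(x)$ are continuous and
proper; see \cite[Sections~I.4 and~VI.3]{kn}. Thus $G$ has a left Haar
measure~$\mu$, unique up to a positive factor. The next lemma is the
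standard fact that $\Lambda\backslash G$ carries an invariant
probability measure.

\begin{lem}\label{lem:haar}
Let $\mathcal S$ be the $\sigma$-algebra of Borel sets $S\subset G$
with $\Lambda S=S$. There is a probability measure~$\nu$
on~$\mathcal S$ with $\nu(Sh)=\nu(S)$ for all $S\in\mathcal S$ and
$h\in G$.
\end{lem}

\begin{proof}
Since $N$ is compact, there is a relatively compact Borel set
$\Omega\subset U$ that $p_N$ maps bijectively onto~$N$. Fix $x\in U$
and put $F=\{g\in G\mid g(x)\in\Omega\}$. Then $F$ is Borel and
relatively compact, and the sets $\lambda F$, $\lambda\in\Lambda$,
partition~$G$. So $0<\mu(F)<\infty$, and we normalise $\mu(F)=1$. For
$h\in G$ the sets $\lambda Fh$ also partition~$G$. Hence, for
$S\in\mathcal S$,
\[ \mu(S\cap Fh)=\sum_{\lambda\in\Lambda}\mu(S\cap Fh\cap\lambda F)
   =\sum_{\lambda\in\Lambda}\mu(S\cap\lambda^{-1}Fh\cap F)
   =\mu(S\cap F). \]
For $S=G$ this says that the left Haar measures $\mu(\,\cdot\,h)$
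and~$\mu$ agree on~$F$. They are therefore equal. Put
$\nu(S)=\mu(S\cap F)$. Then
$\nu(Sh)=\mu(Sh\cap Fh)=\mu(S\cap F)=\nu(S)$.
\end{proof}

\subsection{Smearing}

For a singular simplex $\sigma\colon\Delta^k\to M$ choose a
lift~$\widetilde\sigma$ to~$U$, and for $g\in G$ put
\[ \sigma_g=p_N\circ g\circ\widetilde\sigma\colon
   \Delta^k\longrightarrow N\subset\R^d. \]
Each map $g\mapsto\sigma_g(t)$ is continuous and left
$\Lambda$-invariant, hence $\mathcal S$-measurable. By
Lemma~\ref{lem:finite}(2), the mean
\[ T_m(\sigma)=\int_G B_m\sigma_g\;d\nu(g)
   :=\sum_\beta\nu\{g\in G\mid B_m\sigma_g=\beta\}\cdot\beta \]
is a \emph{finite} convex combination of polynomial simplices~$\beta$.

\begin{lem}\label{lem:smear}
The linear extension $T_m\colon C_*(M)\to C_*(\R^d)$ is a chain map,
and $|T_m(c)|_1\leq|c|_1$ for all~$c$.
\end{lem}

\begin{proof}
Any other lift of~$\sigma$ has the form $\gamma\circ\widetilde\sigma$
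with $\gamma\in\Gamma$. Using it replaces $\sigma_g$
by~$\sigma_{g\gamma}$, which does not change~$T_m(\sigma)$ by
Lemma~\ref{lem:haar}. We may therefore compute
$T_m(\sigma\circ\delta_j)$ with the lift
$\widetilde\sigma\circ\delta_j$, and Lemma~\ref{lem:finite}(1) gives
\[ T_m(\sigma\circ\delta_j)
   =\int_G(B_m\sigma_g)\circ\delta_j\;d\nu(g). \]
The alternating sum over~$j$ is
$T_m(\partial\sigma)=\partial T_m(\sigma)$. The norm bound holds
because $|T_m(\sigma)|_1=1$.
\end{proof}

\subsection{Proof of the proportionality principle}

\begin{proof}
Let $c=\sum_\sigma a_\sigma\sigma$ be a smooth fundamental cycle
of~$M$. The maps $p_M$ and $p_N\circ g$ are local isometries, and the
inclusion $N\subset\R^d$ has bounded differential. So the differentials
of all~$\sigma_g$, for $\sigma$ in~$c$ and $g\in G$, have a common
bound~$L$. In particular these simplices are $L$-Lipschitz.

Let $K\subset W$ be a compact neighbourhood of~$N$. By
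Lemma~\ref{lem:approx}(1), for all large~$m$ every $B_m\sigma_g$ has
its image in~$K$. By Lemma~\ref{lem:smear},
\[ z_m=\rho_*T_m(c) \]
is then a smooth cycle in~$N$ with $|z_m|_1\leq|c|_1$. Writing
$\omega=\rho^*\vol_N$, its volume is
\[ w_m:=\int_{z_m}\vol_N
   =\sum_\sigma a_\sigma\int_G
     \Bigl(\int_{B_m\sigma_g}\omega\Bigr)\,d\nu(g). \]
The form~$\omega$ is continuous and bounded on~$K$. By
Lemma~\ref{lem:approx}, the inner integral is thus bounded
independently of $m$ and~$g$, and for each~$g$ it converges to
\[ \int_{\sigma_g}\omega=\int_{\sigma_g}\vol_N=\int_\sigma\vol_M. \]
The last equality holds because $p_M$ and $p_N\circ g$ pull back the
volume forms to that of~$U$. Dominated convergence and
Fact~\ref{fact:derham} now give $w_m\to\int_c\vol_M=\vol(M)$.

By Fact~\ref{fact:derham} again, $z_m$ represents
$(w_m/\vol(N))\cdot[N]$. Hence
\[ \frac{|w_m|}{\vol(N)}\cdot\|N\|\leq|z_m|_1\leq|c|_1. \]
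Let $m\to\infty$ and take the infimum over~$c$, using
Lemma~\ref{lem:smooth}. We obtain $\|N\|/\vol(N)\leq\|M\|/\vol(M)$.
Exchanging $M$ and~$N$ gives equality.
\end{proof}

\subsection{Application: measure homology}

The proof of the theorem is complete. We add that
Section~\ref{sec:bern} also yields the comparison theorem on which the
proof in \cite{strohm} is built.

Let $X\subset\R^d$ be a manifold. Give the set of smooth $k$-simplices
in~$X$ the $C^1$-topology, that is, the topology of uniform convergence
of the simplices and their first derivatives. A \emph{measure
$k$-chain} is a finite signed Borel measure on this space that is
concentrated on a compact set. Its boundary is the alternating sum of
its push-forwards under the face maps, and its norm is the total
variation. The homology of this complex is \emph{smooth measure
homology}. Ordinary smooth chains form the subcomplex of finite
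combinations of Dirac measures, on which the total variation is the
$\ell^1$-norm.

\begin{thm}[\cite{strohm,loeh}]
For every manifold~$X$, the inclusion of smooth chains into measure
chains induces an isometric isomorphism in homology. Consequently,
smooth measure homology is isometrically isomorphic to singular
homology.
\end{thm}

\begin{proof}
Let $\xi$ be a measure chain concentrated on a compact set~$Q$ of
simplices. These simplices are uniformly Lipschitz and lie in a compact
subset of~$X$. By Lemma~\ref{lem:approx}(1) we can fix $m$ so large
that all segments in~\eqref{eq:h}, for $\tau\in Q$, lie in one compact
subset of~$W$.

Lemma~\ref{lem:finite}(2) divides $Q$ into finitely many Borel pieces
on which $B_m\tau$ is constant. On each piece $A$ is constant. With the
polynomial of that piece held fixed, formula~\eqref{eq:h} extends each
map $\tau\mapsto h_\tau\circ\pi_i$ continuously to the compact closure
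of the piece. So these maps are Borel on~$Q$ and have relatively
compact image. The same holds on the compact set of faces of simplices
in~$Q$. Pushing forward, we get an \emph{ordinary} smooth chain~$A\xi$
of norm at most that of~$\xi$, and a measure chain~$P\xi$.
Lemma~\ref{lem:finite}(1) and~\eqref{eq:prism} give
\[ \partial A\xi=A\partial\xi,\qquad
   \partial P\xi+P\partial\xi=A\xi-\xi. \]

If $\xi$ is a cycle, it is therefore homologous to the ordinary
cycle~$A\xi$. This proves surjectivity. If $\partial\xi$ is an ordinary
cycle~$z$, then the simplices of~$z$ are faces of simplices in~$Q$, and
$z=Az-\partial Pz=\partial(A\xi-Pz)$ is the boundary of an ordinary
smooth chain. This proves injectivity. The isomorphism is isometric,
since neither the inclusion nor the passage from~$\xi$ to~$A\xi$
increases the norm. The last assertion follows from
Fact~\ref{fact:derham} and Lemma~\ref{lem:smooth}.
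\end{proof}

\end{document}
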